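\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\dmono}{\dist^{\mathsf{mono}}_2}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\title{Directed Isoperimetry and Monotonicity Testing:\\ A Short Proof by Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferreira Pinto Jr.\ proved the dimension-free directed Poincar\'e inequality
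$\dmono(f)^2\le C\,\bE[|\nabla^-f|^2]$ for $f\in H^1((0,1)^d)$, using a nonlinear heat equation
and optimal transport. We give an elementary proof of under two pages, which also yields the
optimal constant $C=1/\pi^2$. We project $f$ onto the functions that are nondecreasing in $x_1$,
project the result onto those nondecreasing in $x_2$, and so on. A swapping argument shows that the
outcome is monotone, and a one-line Hilbert space identity bounds its distance from $f$.

We also give a short proof of the accompanying result on monotonicity testing of $M$-Lipschitz
functions, with $O(\sqrt d\,M^2/\epsilon^2)$ queries and no logarithmic factor.
\end{abstract}

\section{Introduction}

A monotonicity tester must tell monotone functions from those that are far from monotone after
inspecting only a few points. To analyze one, we need to know that a function far from monotone has
many \emph{local} violations. Statements of this kind are called \emph{directed isoperimetric
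inequalities}. They underlie the testers of \cite{GGLRS00,CS16,KMS18} on the Boolean cube, and their
study on the solid cube began in \cite{Fer23}.

Call $g:[0,1]^d\to\bR$ \emph{monotone} if it is nondecreasing in each coordinate, and let
$\dmono(f)$ be the infimum of $\|f-g\|_{L^2}$ over monotone $g$. Local violations are recorded by
the \emph{directed gradient} $\nabla^-f$, whose entries are
$\partial_i^-f:=\min\{0,\partial_if\}$. The main theorem of Ferreira Pinto Jr.\
\cite[Theorem~1.1]{Fer24} is the following inequality, with an unspecified universal constant in
place of $1/\pi^2$. The purpose of this paper is to prove it simply.

\begin{theorem}[Directed Poincar\'e inequality]\label{thm:main}
For every $d\ge1$ and every $f\in H^1((0,1)^d)$,
\[
  \dmono(f)^2\le\frac1{\pi^2}\int_{(0,1)^d}|\nabla^-f|^2\dd x\,.
\]
The constant is optimal in every dimension.
\end{theorem}

For completeness we also prove the algorithmic application \cite[Theorem~1.2]{Fer24}. The query
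bound obtained in that work is $O(\sqrt d\,M^2\epsilon^{-2}\log d)$.

\begin{theorem}\label{thm:tester}
Monotonicity of $M$-Lipschitz functions $f:[0,1]^d\to\bR$ can be $L^2$ tested nonadaptively, with
one-sided error, using $\lceil2\sqrt d\,M^2/\epsilon^2\rceil$ directional derivative queries.
\end{theorem}

\subsection{Monotonicity testing of Lipschitz functions}

We use the model of \cite{Fer23,Fer24}, which builds on \cite{BRY14}. The input $f$ is promised to be
$M$-Lipschitz in the Euclidean metric. A \emph{directional derivative query} $(x,v)$ returns
$v\cdot\nabla f(x)$, or a failure symbol on the null set where $f$ is not differentiable. An
\emph{$L^2$ tester with one-sided error} always accepts a monotone $f$, and rejects with probability
at least $2/3$ when $\dmono(f)\ge\epsilon$. It is \emph{nonadaptive} if no query depends on earlier
answers.

\subsection{Proof overview}

Let $K_i\subset L^2$ be the closed convex cone of functions that are nondecreasing in $x_i$, and let
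$P_i$ be the nearest-point projection onto $K_i$. The one-dimensional Wirtinger inequality gives
$\dist(f,K_i)\le\|\partial_i^-f\|/\pi$ at once. The whole difficulty is to combine the $d$
coordinates without losing a factor depending on $d$. We do this by proving
\begin{equation}\label{eq:tensor}
  \dmono(f)^2\le\|f-P_d\cdots P_1f\|^2\le\sum_{i=1}^d\dist(f,K_i)^2\,.
\end{equation}
Each of the two inequalities comes from a single observation.
\begin{enumerate}
\item \emph{If $g\in K_j$, then $P_ig\in K_j$.} Otherwise, swapping values of $P_ig$ that are out of
order in direction $j$ would give a different point of $K_i$ at least as close to $g$. Hence
$P_d\cdots P_1f$ lies in all $d$ cones.
\item \emph{For every $g$, we have $\|f-P_ig\|^2\le\|f-g\|^2+\dist(f,K_i)^2$.} This is true of the
projection onto any closed convex set, and it telescopes.
\end{enumerate}
The second observation charges step $i$ to the \emph{original} function $f$. We therefore never
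need the regularity or the energy of the intermediate functions.

\subsection{Discussion}

\paragraph*{Comparison with \cite{Fer24}.}
That work gives the only earlier proof on the solid cube that we know of. It constructs a directed
heat semigroup in one dimension and establishes energy decay, regularity and order preservation. It
then passes to a Wasserstein distance by the Benamou--Brenier formula, tensorizes there, and returns
to $L^2$ through Kantorovich duality and a Hamilton--Jacobi perturbation. The stated reason for
using transport is the lack of a direct way to tensorize. Inequality~\eqref{eq:tensor} provides one,
and then neither the flow nor the transport is needed. We use no result of \cite{Fer24}, and we do
not recover its theorems on the flow or on transport.

\paragraph*{Comparison with \cite{FF25}.}
Fei and Ferreira Pinto Jr.\ proved the analogous inequality on $\{0,1\}^d$. They avoid optimal
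transport, but still analyze a directed heat flow, which in their setting is an ordinary
differential equation. Our argument gives their inequality too, with the same constant
(Remark~\ref{rem:other}). Chang, Sun and Yu \cite{CSY25} found an inductive proof, up to a factor of
two, of the undirected inequality on increasing sets derived in \cite{FF25}; their proof bypasses
the directed inequality.

\paragraph*{Origins of the ingredients.}
Repairing monotonicity one coordinate at a time is an old strategy, both in testing
\cite{GGLRS00,DGLRRS99,Fer23,Fer24} and in statistics \cite{CFG09}. The operator $P_i$ is isotonic
regression along lines, the basic step of the algorithms in \cite{DR82,LSPSC19}. Our first
observation is a form of the classical fact that isotonic regression preserves order \cite{RWD88};
see \cite{NN12} for the link with minima and maxima. The second is a variant of the firm
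nonexpansiveness of projections \cite{BC17}. The bound for one coordinate uses the Jordan
decomposition, which also appears in \cite{Fer24}. Our contribution is to notice that these facts
combine into~\eqref{eq:tensor}, which we have not seen stated before.

The tester is that of \cite{Fer24}, itself modeled on \cite{KMS18}, with a different distribution for
the density of the random direction. The use of a threshold, Markov's inequality and an integral over
thresholds also comes from \cite{Fer24}. Tying the density to a uniformly random threshold is what
shortens the analysis and removes the logarithm.

\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes notation and recalls three textbook facts.
Section~\ref{sec:tester} deduces Theorem~\ref{thm:tester} from Theorem~\ref{thm:main}.
Section~\ref{sec:proof}, which does not depend on Section~\ref{sec:tester}, proves
Theorem~\ref{thm:main}. Appendix~\ref{sec:technical} settles a routine point about null sets.

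\section{Preliminaries}\label{sec:prelim}

Let $\Omega:=(0,1)^d$ and $[d]:=\{1,\dots,d\}$. We write $|\cdot|$ for the Euclidean norm and $e_i$
for the standard basis vectors. The symbols $\|\cdot\|$, $\inp\cdot\cdot$ and $\dist$ refer to
$L^2(\Omega)$. We split a point as $x=(x_{-i},x_i)$, and set $a^+:=\max\{a,0\}$.

\begin{fact}[Projection theorem; {\cite[Theorem~5.2]{Bre11}}]\label{fact:proj}
Let $K$ be a nonempty closed convex subset of a real Hilbert space. Every point $g$ has a unique
nearest point $Pg$ in $K$, and $\inp{g-Pg}{h-Pg}\le0$ for all $h\in K$.
\end{fact}

\begin{fact}[Absolute continuity on lines; {\cite[Section~4.9]{EG15}}]\label{fact:acl}
Every $f\in H^1(\Omega)$ has a representative that is absolutely continuous, with derivative
$\partial_if$, on almost every line in direction $e_i$.
\end{fact}

\begin{fact}[Wirtinger's inequality]\label{fact:wirtinger}
If $w\in H^1(0,1)$ has mean zero, then $\int_0^1w^2\le\pi^{-2}\int_0^1(w')^2$.
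\end{fact}

The last fact follows from Parseval's identity, since
$\int_0^1w'(s)\sin(k\pi s)\dd s=-k\pi\int_0^1w(s)\cos(k\pi s)\dd s$ for every $k\ge1$.

\begin{definition}[Coordinate cones]\label{def:cones}
For $i\in[d]$, let $K_i$ be the set of $u\in L^2(\Omega)$ such that, for each $t\in(0,1)$,
\[
  u(x)\le u(x+te_i)\qquad\text{for almost every $x\in\Omega$ with $x_i<1-t$.}
\]
\end{definition}

The set $K_i$ is nonempty and convex. It is closed because a sequence converging in $L^2$ has a
subsequence converging almost everywhere. We write $P_i$ for the projection onto $K_i$.

\section{Algorithm and upper bound}\label{sec:tester}

\begin{definition}[Random direction]
To draw $v\in\{0,1\}^d$ from the distribution $\mathcal D$, pick $\tau\in(0,1)$ uniformly, and then
set each $v_i$ to $1$ independently with probability $p:=\tau/(2\sqrt d)$.
\end{definition}

The tester performs $m:=\lceil2\sqrt d\,M^2/\epsilon^2\rceil$ independent rounds. In each round it
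draws a uniform $x\in\Omega$ and an independent $v\sim\mathcal D$, and rejects if
$v\cdot\nabla f(x)<0$. It accepts if no round rejects.

\begin{proof}[Proof of Theorem~\ref{thm:tester}]
The partial derivatives of a monotone function are nonnegative, so it is never rejected. Suppose
$\dmono(f)\ge\epsilon$. Being $M$-Lipschitz, $f$ belongs to $H^1(\Omega)$ and has $|\nabla f|\le M$
almost everywhere. Apply Lemma~\ref{lem:detect} below to $z=\nabla f(x)/M$, and then
Theorem~\ref{thm:main}. This shows that a round rejects with probability at least
\[
  \frac1{16\sqrt d\,M^2}\int_\Omega|\nabla^-f|^2\dd x\ge\frac{\pi^2\epsilon^2}{16\sqrt d\,M^2}\,.
\]
The tester therefore accepts with probability at most $e^{-\pi^2/8}<1/3$.
\end{proof}

\begin{lemma}[Detecting negative entries]\label{lem:detect}
If $z\in\bR^d$ and $|z|\le1$, then
\[
  \bP_{v\sim\mathcal D}[v\cdot z<0]\ge\frac1{16\sqrt d}\sum_{i:\,z_i<0}z_i^2\,.
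\]
\end{lemma}
\begin{proof}
Condition on $\tau$, and let $n(\tau)$ be the number of indices with $z_i<-\tau$. Since
$\tau n(\tau)\le\sum_i|z_i|\le\sqrt d$, we have $pn(\tau)\le1/2$. So, with probability at least
$1-e^{-pn(\tau)}\ge pn(\tau)/2$, one of these indices has $v_i=1$. Next, $\sum_iv_iz_i^+$ has
expectation at most $p\sqrt d=\tau/2$, so by Markov's inequality it is at most $\tau$ with
probability at least $1/2$. These two events involve disjoint sets of coordinates and are thus
independent. Together they force $v\cdot z<0$. Averaging over $\tau$,
\[
  \bP[v\cdot z<0]\ge\int_0^1\frac{\tau\,n(\tau)}{8\sqrt d}\dd\tau
  =\frac1{8\sqrt d}\sum_{i:\,z_i<0}\int_0^{|z_i|}\tau\dd\tau
  =\frac1{16\sqrt d}\sum_{i:\,z_i<0}z_i^2\,.\qedhere
\]
\end{proof}

\section{Directed Poincar\'e from projections}\label{sec:proof}

We first bound the distance to a single cone (Lemma~\ref{lem:one}). We then
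prove~\eqref{eq:tensor} (Theorem~\ref{thm:tensor}) and combine the two.

\subsection{The inequality in one coordinate}

\begin{lemma}\label{lem:one}
For all $f\in H^1(\Omega)$ and $i\in[d]$, we have
$\dist(f,K_i)^2\le\pi^{-2}\|\partial_i^-f\|^2$.
\end{lemma}
\begin{proof}
Define
\[
  w(x):=\int_0^{x_i}\partial_i^-f(x_{-i},s)\dd s-c(x_{-i})\,,
\]
where $c(x_{-i})$ is chosen so that $w(x_{-i},\cdot)$ has mean zero. Applying
Fact~\ref{fact:wirtinger} on almost every line in direction $e_i$ and integrating over $x_{-i}$ gives
$\|w\|^2\le\pi^{-2}\|\partial_i^-f\|^2$. By Fact~\ref{fact:acl}, on almost every such line $f-w$ is
absolutely continuous with derivative $\partial_if-\partial_i^-f\ge0$. Hence $f-w\in K_i$.
\end{proof}

\subsection{Tensorizing the distance to monotonicity}

\begin{lemma}[Projections preserve the other cones]\label{lem:swap}
If $i\ne j$ and $g\in K_j$, then $P_ig\in K_j$.
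\end{lemma}
\begin{proof}
Let $u:=P_ig$. Fix $t\in(0,1)$ and write $x':=x+te_j$. Let $J\subseteq(0,1-t)$ be an open interval
of length at most $t$, so that the slabs $S:=\{x\in\Omega:x_j\in J\}$ and $S+te_j$ are disjoint
subsets of $\Omega$. Sort the values of $u$ between the two slabs: for $x\in S$, put
\[
  \tilde u(x):=\min\{u(x),u(x')\}\,,\qquad\tilde u(x'):=\max\{u(x),u(x')\}\,,
\]
and put $\tilde u:=u$ elsewhere. Each slab is a union of lines in direction $e_i$, and $\min$ and
$\max$ are nondecreasing in both arguments, so $\tilde u\in K_i$. Sorting preserves the norm, and it
moves the amount $(u(x)-u(x'))^+$ from $x$ to $x'$. Therefore, as $g\in K_j$,
\[
  \|g-u\|^2-\|g-\tilde u\|^2=2\inp g{\tilde u-u}
  =2\int_S\big(g(x')-g(x)\big)\big(u(x)-u(x')\big)^+\dd x\ge0\,.
\]
But $u$ is the unique point of $K_i$ nearest to $g$. Hence $\tilde u=u$, that is, $u(x)\le u(x')$ for
almost every $x\in S$. Finitely many such intervals $J$ cover $(0,1-t)$, so $u\in K_j$.
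\end{proof}

\begin{lemma}[Cost of one projection]\label{lem:cost}
For all $f,g\in L^2(\Omega)$ and $i\in[d]$,
\[
  \|f-P_ig\|^2\le\|f-g\|^2+\dist(f,K_i)^2\,.
\]
\end{lemma}
\begin{proof}
Let $u:=P_ig$ and $h:=P_if$, so that $\|f-h\|=\dist(f,K_i)$. Expanding the squares shows that
\[
  \|f-g\|^2+\|f-h\|^2-\|f-u\|^2=\|f+u-g-h\|^2-2\inp{g-u}{h-u}\,.
\]
Since $h\in K_i$, the right-hand side is nonnegative by Fact~\ref{fact:proj}.
\end{proof}

\begin{theorem}[Tensorization]\label{thm:tensor}
Every $f\in L^2(\Omega)$ satisfies~\eqref{eq:tensor}.
\end{theorem}
\begin{proof}
Let $f_0:=f$ and $f_i:=P_if_{i-1}$. By Lemma~\ref{lem:swap} and induction,
$f_i\in K_1\cap\dots\cap K_i$. In particular, $f_d$ is an $L^2$ limit of monotone functions
(Lemma~\ref{lem:null}), so $\dmono(f)\le\|f-f_d\|$. By Lemma~\ref{lem:cost},
\[
  \|f-f_d\|^2=\sum_{i=1}^d\Big(\|f-f_i\|^2-\|f-f_{i-1}\|^2\Big)
  \le\sum_{i=1}^d\dist(f,K_i)^2\,.\qedhere
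\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:tensor} and Lemma~\ref{lem:one},
\[
  \dmono(f)^2\le\sum_{i=1}^d\dist(f,K_i)^2\le\frac1{\pi^2}\sum_{i=1}^d\|\partial_i^-f\|^2
  =\frac1{\pi^2}\int_\Omega|\nabla^-f|^2\dd x\,.
\]
For optimality take $f(x)=\cos(\pi x_1)$, for which the right-hand side equals $1/2$. If $g$ is
monotone, pairing $x_1$ with $1-x_1$ shows that $\inp fg\le0$, and so
$\|f-g\|^2\ge\|f\|^2=1/2$.
\end{proof}

\begin{remark}[Discrete and classical versions]\label{rem:other}
The proof of Theorem~\ref{thm:tensor} also works on $\{0,1\}^d$ with the uniform measure, the two
slabs being the faces $x_j=0$ and $x_j=1$. There $P_i$ averages the two values on each violated edge
in direction $i$, so~\eqref{eq:tensor} gives the inequality of \cite{FF25}:
\[
  \dmono(f)^2\le\frac14\sum_{i=1}^d\bE\Big[\min\{0,f(x_{-i},1)-f(x_{-i},0)\}^2\Big]\,.
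\]
On either domain, if $K_i$ is replaced by the subspace of functions that do not depend on $x_i$,
then the second inequality in~\eqref{eq:tensor} becomes the Efron--Stein inequality \cite{ES81}, the
usual tool for tensorizing the classical Poincar\'e inequality.
\end{remark}

\appendix
\section{Technical lemma}\label{sec:technical}

The cones $K_i$ ignore null sets, whereas $\dmono$ refers to functions that are monotone everywhere
on the closed cube. Local averaging removes the discrepancy.

\begin{lemma}\label{lem:null}
Every $u\in K_1\cap\dots\cap K_d$ is an $L^2$ limit of monotone functions $[0,1]^d\to\bR$.
\end{lemma}
\begin{proof}
For $h\in L^2(\Omega)$, $r\in(0,1/2)$ and $x\in[0,1]^d$, let
$A_rh(x):=\int_\Omega h((1-r)x+ry)\dd y$. This is the mean of $h$ over the cube
$(1-r)x+(0,r)^d\subseteq\Omega$. Increasing $x_i$ translates that cube in direction $e_i$, so $A_ru$
is monotone by Definition~\ref{def:cones}. Jensen's inequality and a change of variables give
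$\|A_rh\|^2\le(1-r)^{-d}\|h\|^2\le2^d\|h\|^2$. Moreover, $A_rh\to h$ uniformly as $r\to0$ whenever
$h$ is continuous on $[0,1]^d$. Such $h$ are dense in $L^2(\Omega)$, so $A_ru\to u$ in
$L^2(\Omega)$.
\end{proof}

\end{document}
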